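\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Dy}{\mathscr{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Stw}{\Sb\mbox{-}\tw}
\newcommand{\bg}{\mathsf{bg}}
\newcommand{\bdim}{\mathsf{bdim}}
\newcommand{\sobs}{\mathsf{sobs}}
\newcommand{\torso}{\mathsf{torso}}
\newcommand{\poly}{\mathsf{poly}}

\title{Linear Bidimensionality and Narrow Vortices\\ in the Graph Minor Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

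\begin{document}
\maketitle

\begin{abstract}
\noindent
Fix a finite set $\Sb$ of surfaces that is closed under containment. Thilikos and Wiederrecht proved that a graph excluding, as minors, the order-$k$ Dyck-grids of the obstructions of $\Sb$ is a clique-sum of graphs that embed in a surface of $\Sb$ after deleting a set of bidimensionality $2^{\poly(k)}$. They also proved that these Dyck-grids require bidimensionality $\Omega(k^{1/480})$. We show that, apart from polynomially many vertices, the deleted set can be chosen with bidimensionality $\Oc(k)$, and that the Dyck-grids require bidimensionality $\Omega(\sqrt k)$. Both bounds are optimal. The upper bound comes from a strengthening of the Graph Minor Structure Theorem: for $K_t$-minor-free graphs, with polynomially many apices, the vortex widths in each torso can be made to satisfy $\sum_i w_i^2=\Oc(t^2)$. In particular all vortices have width $\Oc(t)$, which is again optimal.
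\end{abstract}

\section{Introduction}

The Graph Minor Structure Theorem (GMST) of Robertson and Seymour \cite{RS16} builds every $K_t$-minor-free graph, by clique-sums, from graphs that embed in a surface up to some apices and vortices. Thilikos and Wiederrecht \cite{TW} measure the non-embedded part by a single number, its \emph{bidimensionality}. Building on \cite{TW2}, they determined which minors force this number to be large when the admissible surfaces are prescribed. Their bounds are exponential in one direction and have exponent $1/480$ in the other.

Explicit exponential bounds for the GMST are due to Kawarabayashi, Thomas, and Wollan \cite{KTW}. Gorsky, Seweryn, and Wiederrecht \cite{GSW} bounded the number of apices and the depth of the vortices by $\Oc(t^{2300})$. This led to polynomial bounds for grid minors in minor-free graphs \cite{GSTW} and for the structure of sets of small bidimensionality \cite{GPW}, and a polynomial version of the theorem of \cite{TW} is anticipated in that paper. Such bounds leave open how large the vortices really have to be. We address the following question.
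\begin{equation}\label{question}
\begin{minipage}{13cm}
\textsl{Once boundedly many vertices are set aside, what is the true order of magnitude of the part of a torso that cannot be embedded?}
\end{minipage}
\end{equation}

\subsection{Our contribution}

We first recall the definitions of \cite{TW}.

\paragraph{Bidimensionality.}
For $X\subseteq V(G)$, an \emph{$X$-minor} of $G$ is a minor with a model in which every branch set meets $X$. The \emph{bidimensionality} $\bdim(G,X)$ is the largest $r$ such that the $(r\times r)$-grid is an $X$-minor of $G$.

\paragraph{Surfaces and Dyck-grids.}
Let $\Sigma$ be the sphere with $h$ handles and $c\le 2$ crosscaps. The \emph{Dyck-grid} $\Dy^\Sigma_k$ starts from a cylindrical grid with $k$ cycles and $4k(1+h+c)$ radial paths. The radial paths are split into \emph{sectors} of $4k$ consecutive paths. Let $v_1,\dots,v_{4k}$ be the vertices of the first cycle in a sector. One sector receives no further edges. The next $h$ sectors receive the edges $v_iv_{3k+1-i}$ and $v_{k+i}v_{4k+1-i}$ for $i\le k$. The last $c$ receive the edges $v_iv_{2k+i}$ for $i\le 2k$.

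A surface is \emph{contained} in every surface obtained from it by adding handles and crosscaps. Throughout, $\Sb$ is a finite set of surfaces that is closed under containment and includes the sphere, and $g$ is the largest Euler genus in $\Sb$. Let $\Ec_\Sb$ be the class of graphs embeddable in a member of $\Sb$, and let $\sobs(\Sb)$ be the set of minimal surfaces outside $\Sb$. We write $\bg_\Sb(G)$ for the largest $k$ such that $\Dy_k^\Sigma$ is a minor of $G$ for some $\Sigma\in\sobs(\Sb)$. This parameter is called $\sobs(\Sb)\mbox{-}\bg$ in \cite{TW}.

\paragraph{The main theorem.}
Call $G$ \emph{$(a,r)$-decomposable over} a class $\Gc$ if it has a tree decomposition in which every torso $G_t$ has disjoint vertex sets $A$ and $X$ with
\[
|A|\le a,\qquad \bdim(G_t-A,X)\le r,\qquad G_t-A-X\in\Gc .
\]
The parameter $\Stw(G)$ is the least $r$ such that $G$ is $(0,r)$-decomposable over $\Ec_\Sb$. With $k=\bg_\Sb(G)$, the main theorem of \cite{TW} comes with the bounds
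\[
\Omega_\Sb(k^{1/480})\ \le\ \Stw(G)\ \le\ 2^{2^{\Oc(g)}\poly(k)}.
\]
A subscript $\Sb$ indicates that the hidden constant depends on $\Sb$. Our answer to \eqref{question} is the following.

\begin{theorem}\label{main}
For every $\Sb$ the following hold.
\begin{enumerate}
\item[(i)] If $\bg_\Sb(G)<k$, then $G$ is $(a,r)$-decomposable over $\Ec_\Sb$ with $a=\poly(k+g)$ and $r=\Oc((g+1)^2k)$.
\item[(ii)] If $G$ is $(a,r)$-decomposable over $\Ec_\Sb$, then $\bg_\Sb(G)=\Oc_\Sb(a+r^2+1)$.
\item[(iii)] In (i), the bound on $r$ cannot be replaced by $o(k)$, whatever function of $k$ is allowed for $a$. In (ii), the term $r^2$ cannot be replaced by $o(r^2)$, even for $a=0$.
\end{enumerate}
\end{theorem}

Adding $A$ to $X$ raises the bidimensionality by at most $|A|$, since one may discard the rows and columns of a grid model that meet $A$. So the equivalence of \cite{TW} is polynomial, and its lower side is now sharp.

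\begin{corollary}\label{cor}
If $k=\bg_\Sb(G)$, then $\Omega_\Sb(\sqrt k)\le\Stw(G)\le\poly(k+g)$. Moreover $\Stw(\Dy^\Sigma_k)=\Theta_\Sb(\sqrt k)$ for every $\Sigma\in\sobs(\Sb)$.
\end{corollary}

\subsection{The Graph Minor Structure Theorem with narrow vortices}

Joret and Wood \cite{JW} showed that $b$ vortices of width $w$ can produce a clique minor of order $\Omega(w\sqrt b)$. We prove that vortices beyond this threshold are never needed. Near-embeddings are defined in Section~\ref{sec:near}.

\begin{theorem}\label{gmst}
For $t\ge5$, every $K_t$-minor-free graph has a tree decomposition of adhesion $\poly(t)$ with the following property. After deleting $\poly(t)$ vertices, each torso has a near-embedding in a surface in which $K_t$ does not embed, and the widths $w_1,\dots,w_b$ of its vortices satisfy
\[
w_1^2+\dots+w_b^2=\Oc(t^2).
\]
Vortices of width $\Omega(t)$ are necessary, whatever functions of $t$ bound the adhesion, the genus, and the number of deleted vertices.
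\end{theorem}

Our bounds on the number of apices rely on \cite{GSW} and inherit its large exponent. What is new in the upper bounds is that this exponent has no effect on the vortices or on the bidimensionality.

\subsection{Overview of the proof}

Section~\ref{sec:near} collects the known results that we use. In Section~\ref{sec:narrow} we show that a vortex either lets two bundles of $m$ paths cross, or can be replaced by a vortex of width $\Oc(m)$ at the cost of polynomially many apices. Crossings at different vortices can be combined like squares in a tiling, which bounds $\sum_i w_i^2$. Section~\ref{sec:bdim} turns this into a bound on bidimensionality. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:together} assembles the proofs.

Several ideas in Section~\ref{sec:narrow} have predecessors. Our twists are a one-sided relative of the crooked transactions of \cite{RS9}. Decomposing a vortex along minimum cuts goes back to \cite{RS9,RS17}. Cutting it greedily into pieces that contain crosses is the method of \cite{TWkill}. Token games on long parallel paths were used in \cite{FKMPW}.

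\section{Near-embeddings and their frames}\label{sec:near}

\subsection{Torsos, crosses, and rooted cliques}

The \emph{torso} $G_t$ of a tree decomposition $(T,\beta)$ at $t$ is obtained from $G[\beta(t)]$ by making each adhesion set $\beta(t)\cap\beta(t')$, $tt'\in E(T)$, a clique. For $B\subseteq V(G)$, the graph $\torso(G,B)$ is obtained from $G[B]$ by making the neighbourhood of each component of $G-B$ a clique. Note that $\torso(G,\beta(t))\subseteq G_t$. For a subgraph $P$, a \emph{$P$-path} is a non-trivial path that meets $P$ exactly in its ends and is not an edge of $P$.

\begin{observation}\label{torso}
\begin{enumerate}
\item[(a)] If $B\subseteq B'$, then $\torso(\torso(G,B'),B)=\torso(G,B)$. Each component of $G-B$ either is a component of $G-B'$, or meets $B'$ in a component of $\torso(G,B')-B$ with the same neighbourhood.
\item[(b)] If all branch sets of a minor model in $G$ meet $B$, then their intersections with $B$ form a model of the same graph in $\torso(G,B)$.
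\item[(c)] If every component of $G-B$ has at most three neighbours, then every triangle-free minor of $\torso(G,B)$ is a minor of $G$.
\end{enumerate}
\end{observation}

\begin{proof}
Two vertices are adjacent in $\torso(G,B)$ exactly when $G$ has a path between them with no inner vertex in $B$. This gives (a) and (b). For (c), a minimal subgraph containing the minor has no triangle. So each component of $G-B$ supplies at most two of its edges, and we may contract the component into a common end of these edges.
\end{proof}

Let $v_1,\dots,v_p$ be distinct vertices of $G$. A \emph{cross} consists of two disjoint paths, from $v_i$ to $v_k$ and from $v_j$ to $v_l$ with $i<j<k<l$, containing no other vertex of the list.

\begin{proposition}[Two Paths Theorem, see \cite{RS9,KTW}]\label{twopaths}
If there is no cross, then $G$ is a union of edge-disjoint subgraphs, called \emph{cells}, and has a set of vertices, called \emph{nodes}, with the following properties. The nodes include $v_1,\dots,v_p$ and all vertices lying in two cells. Each cell contains at most three nodes. The nodes can be placed in a closed disk, with $v_1,\dots,v_p$ on its boundary in this order, and each cell can be given a closed subdisk with its nodes on the boundary, so that these subdisks meet only in common nodes.
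\end{proposition}

The \emph{interior} of a cell is the set of its vertices that are not nodes. The next statement is contained in the proof of \cite[(5.3)]{RS13}, which we recall.

\begin{proposition}\label{rooted}
Let $Z\subseteq V(G)$ have size $z$, and let $D_1,\dots,D_{2z}$ be the branch sets of a clique model. Suppose that no separation $(X,Y)$ of order less than $z$ has $Z\subseteq X$ and some $D_i\subseteq Y\setminus X$. Then $K_z$ is a $Z$-minor of $G$.
\end{proposition}

\begin{proof}
More generally, allow $D_i$ to be disconnected if all its components meet $Z$, and allow $D_i,D_j$ to be non-adjacent if both meet $Z$. In a minimal counterexample, $Z$ is independent. If a separation as in the statement has order exactly $z$ and $Y\ne V(G)$, apply minimality to $G[Y]$ with roots $X\cap Y$, and link $Z$ to these roots by Menger's theorem. Otherwise, contracting an edge inside some $D_i$ preserves the hypotheses, so there is no such edge. Then at least $z$ of the $D_i$ are single vertices outside $Z$. They form a clique, and Menger's theorem links $Z$ to it.
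\end{proof}

\subsection{Near-embeddings}

A \emph{near-embedding} of a graph in a surface $\Sigma$ writes it as $G_0\cup G_1\cup\dots\cup G_b$, where the \emph{vortices} $G_1,\dots,G_b$ are disjoint. The graph $G_0$ is embedded in $\Sigma$ outside the interiors of $b$ disjoint closed \emph{vortex disks}. It meets the $i$-th disk exactly in $V(G_0)\cap V(G_i)$, the set of \emph{attachments} of $G_i$, which is thus cyclically ordered.

A vortex has \emph{depth} at most $d$ if it has no $d+1$ disjoint paths from an interval of its attachments to the remaining attachments. It has \emph{width} at most $w$ if it has a path decomposition with bags of size at most $w$ in which the attachments, listed in cyclic order, can be assigned bags containing them with non-decreasing indices. Both properties pass to subgraphs.

\paragraph{Frames.}
The \emph{comb} $F_{s,b}$ is the following graph. Take a grid with $s$ rows, numbered from the top, whose columns form blocks $0,\dots,b+1$ of $2s$ columns each. For $1\le i\le b$, take a cylindrical grid with $s$ cycles, called \emph{rings} and numbered from the outside, and $2s$ radial paths, called \emph{spokes}. Join the top of the $j$-th column of block $i$ to the outer end of the $j$-th spoke. Attach a pendant \emph{terminal} $y_{i,j}$ to the inner end of that spoke.

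An \emph{$s$-frame} of a near-embedding consists of a model of $F_{s,b}$ in $G_0$, in which the terminals are single vertices, and of disjoint closed disks $\Delta_1,\dots,\Delta_b$ bounded by cycles $O_1,\dots,O_b$ of $G_0$. For every $i$ we require that
\begin{itemize}
\item $\Delta_i$ contains the $i$-th vortex disk and meets the model exactly in $y_{i,1},\dots,y_{i,2s}\in V(O_i)$;
\item the interior of $\Delta_i$ contains $s$ disjoint cycles of $G_0$, the \emph{guards}, which surround the vortex disk without touching it; and
\item $\Delta_i$ contains $2s$ disjoint paths of $G_0$, the \emph{rays}, each starting at a terminal and meeting all guards.
\end{itemize}
We write $H_i$ for the union of $G_i$ and the part of $G_0$ drawn in $\Delta_i$.

\subsection{The local structure}

Given $Z\subseteq V(G)$, call a subgraph \emph{heavy} if it contains more than two thirds of $Z$. The set $Z$ is \emph{$\theta$-linked} if $G-Y$ has a heavy component whenever $|Y|<\theta$. We use the Local Structure Theorem of \cite{GSW} in the following form.

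\begin{proposition}[Gorsky, Seweryn, and Wiederrecht \cite{GSW}]\label{lst}
For all $t\ge5$ and $s,w\ge3$ there are $d=\poly(t+s)$ and $\theta=\poly(t+s+w)$ such that the following holds. Let $G$ be $K_t$-minor-free and let $Z$ be $\theta$-linked. Then there are disjoint sets $A,B_0\subseteq V(G)$ with $|A|\le d$ and a surface $\Sigma$ such that
\begin{enumerate}
\item[(a)] every component of $G-A-B_0$ has at most three neighbours in $B_0$;
\item[(b)] $G'=\torso(G-A,B_0)$ has a near-embedding in $\Sigma$ with an $s$-frame and at most $t^2$ vortices, each of depth at most $d$;
\item[(c)] every graph on at most $t$ vertices that embeds in $\Sigma$ is a minor of $G$;
\item[(d)] the embedded part of $G'$ contains a $w$-wall $W$, drawn in a closed disk that is bounded by its perimeter and avoids the vortex disks. For every $Y\subseteq B_0$ with $|Y|<w$, each row of $W$ avoiding $Y$ has its vertices in the heavy component of $G-A-Y$.
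\end{enumerate}
\end{proposition}

Let us explain how this is read from \cite{GSW}. The polynomial Grid Theorem \cite{CC} gives a large wall whose tangle agrees with $Z$; see \cite[Section 14]{KTW}. From it, the Local Structure Theorem produces an apex set $A$, a rendition of $G-A$ in $\Sigma$, a flat submesh, and a grounded \emph{surface wall} of any prescribed order $s'$ with one vortex segment for each vortex. The size of $A$ and the depth are polynomial in $t+s'$ and independent of the order of the flat submesh. Let $B_0$ consist of the nodes of the rendition and the vertices of its vortices. Passing to $G'$ replaces every other cell by at most three edges, which gives (a) and the near-embedding. The flat submesh gives (d).

The base cylinder of the surface wall, cut open, gives the grid of the comb. Each vortex segment has a nest of $s'$ cycles crossed by $4s'$ disjoint paths coming from the base. We take its outer $s$ cycles as rings, the next as $O_i$, and the next $s$ as guards. Finally, the surface wall contains a Dyck-wall for $\Sigma$. It is shown in \cite{GSW} that, for $s'\ge\poly(t)$, this wall has all graphs in (c) as minors.

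We also need that the heavy side cannot hide in one of the disks $\Delta_i$.

\begin{lemma}\label{pocket}
For every $y\ge3$, Proposition~\ref{lst} holds with $|A|\le d+y$, with $\theta=\poly(t+s+y)$, and with (d) replaced by
\begin{enumerate}
\item[(d$'$)] no component of $G-A-B_0$ is heavy, and for all $i$ and all $Y\subseteq B_0$ with $|Y|\le y$, the heavy component of $G-A-Y$ meets $B_0\setminus V(H_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{lst} with $w=20(s+y)(y+1)$ and $\theta>d+w$. The first half of (d$'$) follows from (a) and (d). Suppose the second half fails for $Y$ and $i$. Let $B_0'$ be the set of vertices of $B_0$ in the heavy component of $G-A-Y$. We show that $A\cup Y$, $B_0'$, and the sphere are as required. Properties (a) and (c) are inherited.

The new torso is $G'[B_0']$, whose vertices all belong to $H_i$. Since the rings surround $\Delta_i$, this graph has a near-embedding in the sphere with one vortex of depth at most $d$. The wall $W$ has a subwall $W'$ of order $20(s+y)$ avoiding $Y$, and by (d) it lies in $G'[B_0']$. The vortex lies outside the perimeter of $W'$. Take the $s$ outermost layers of $W'$ as guards, the next layer as $O_1$, and the next $s$ layers as rings. The rest of $W'$ contains the grid of $F_{s,1}$, and $2s$ vertical paths supply the spokes and rays. This gives (b). More than $2y$ rows of $W$ meet the rest of $W'$, which lies outside the new disk. Hence (d), applied to $Y$ together with at most $y$ further vertices, gives (d$'$).
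\end{proof}

\section{Narrowing the vortices}\label{sec:narrow}

\subsection{Strips and twists}

Let $q\ge2$. A \emph{$q$-strip} is a graph $J$ with disjoint paths $P_1,\dots,P_{q+1}$, its \emph{rails}, such that every $P_{q+1}$-path meets $P_q$. The rail $P_j$ runs from its \emph{left end} $\ell_j$ to its \emph{right end} $r_j$, and ends with larger index are called \emph{higher}. A \emph{twist} is a set of $q$ disjoint paths from left ends to right ends in which the path with the highest left end is not the path with the highest right end.

\begin{lemma}\label{strip}
Let $J$ be a $q$-strip without a twist. Then there is a set $B\supseteq V(P_{q+1})$ such that every component of $J-B$ has at most $2q$ neighbours, and $\torso(J,B)=J_0\cup J_1$ with $V(J_0)\cap V(J_1)=\{u_1,\dots,u_p\}$, where
\begin{itemize}
\item $J_0$ can be drawn in a rectangle with $P_{q+1}$ along the top and $u_1,\dots,u_p$ in order on the bottom, and
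\item $J_1$ has a path decomposition with bags of size at most $2q$ whose $i$-th bag contains $u_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $P=P_{q+1}$. By prolonging each rail with two pendant vertices, we may assume that all ends are distinct. Call a vertex \emph{protected} if it is the end of a rail or lies on $P$.

\smallskip\noindent\emph{Step 1: small separations.}
Suppose a connected set $S$ of unprotected vertices has at most three neighbours. Delete $S$, make $N(S)$ a clique, and shortcut the at most one rail meeting $S$. In a family of disjoint paths at most one uses new edges, and it can be rerouted through $S$. So no twist arises. If a $P$-path avoiding the new $P_q$ used a new edge, then two vertices of $N(S)$ would be off $P_q$. Then $P_q$ would avoid $S$, and $J$ would have a $P$-path avoiding $P_q$. So the new graph is a $q$-strip. By induction and Observation~\ref{torso}(a), we may therefore assume that
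\begin{equation}\label{reduced}
\text{every non-empty set of unprotected vertices has at least four neighbours.}
\end{equation}

\noindent\emph{Step 2: the vortex.}
Choose disjoint paths $Q_1,\dots,Q_q$ in $J-V(P)$, where $Q_j$ runs from $\ell_j$ to $\{r_1,\dots,r_q\}$, so that the component $K$ of $J-\bigcup_jV(Q_j)$ containing $P$ is as large as possible. As there is no twist, $Q=Q_q$ ends in $r_q$. If $K$ had a neighbour on some $Q_j$ with $j<q$, we could replace the beginning of $Q_j$ by a path from $\ell_{q+1}$ through $K$ and obtain a twist. So the neighbours of $K$ lie on $Q$. Let them be $u_1,\dots,u_p$, in order along $Q$.

By the choice of $K$, the graph $J-K-u_i$ has no $q$ disjoint paths from $\{\ell_1,\dots,\ell_q\}$ to $\{r_1,\dots,r_q\}$. Hence $J-K$ has a separation $(X_i,Y_i)$ of order $q$ between these sets with $u_i\in X_i\cap Y_i$. Replace it by $(X_1\cup\dots\cup X_i,\ Y_1\cap\dots\cap Y_i)$. This separation has order $q$ by submodularity. Its separator $Z_i$ still contains $u_i$, because $Q$ meets each of the original separators exactly once. The separations are now nested.

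Put $Z_0=Z_{p+1}=\emptyset$ and $B=V(K)\cup Z_1\cup\dots\cup Z_p$. Each component of $J-B$ has all its neighbours in one set $Z_i\cup Z_{i+1}$. The sets $Z_i\cup Z_{i+1}$ with $1\le i\le p$ form the required path decomposition of $J_1=\torso(J,B)-V(K)$. Let $J_0$ consist of $K$, the vertices $u_i$, and the edges between $K$ and these vertices.

\smallskip\noindent\emph{Step 3: the drawing.}
Let $L$ be the union of the components of $J-V(Q)$ that contain $Q_1,\dots,Q_{q-1}$. It is disjoint from $K$. Identify $L$ to a single vertex $z$, and consider the list $z,\ell_q,\ell_{q+1},r_{q+1},r_q$.

There is no cross on this list. Indeed, a cross that avoids $z$ joins $\ell_q$ to $r_{q+1}$ and $\ell_{q+1}$ to $r_q$, and it forms a twist with $Q_1,\dots,Q_{q-2}$. Otherwise, up to exchanging left and right, the cross joins $\ell_{q+1}$ to $z$ and $\ell_q$ to $r_q$ or $r_{q+1}$. Continue the first path inside $L$ until it first meets some $Q_j$, and then follow $Q_j$ to its right end. Together with the other $q-2$ paths in $L$, this gives a twist.

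Apply Proposition~\ref{twopaths}. We draw $J_0\cup Q$ cell by cell. Cells with empty interior are drawn directly, so consider a cell with interior $I\neq\emptyset$. The ends of $P$ and $Q$ are nodes. So if $I$ meets one of these paths, then two nodes of the cell lie on that path.

Suppose $I$ meets $P$. Then $I$ avoids $Q$, which contains all neighbours of $z$. So, in $J$, the set $I$ has at most one neighbour off $P$, and therefore it avoids $P_q$. By the definition of a strip, a component of $J[I]-V(P)$ then has at most one neighbour on $P$, and hence at most two in total. By \eqref{reduced}, $I\subseteq V(P)$. As $P$ is induced, the cell consists of subpaths of $P$ and of edges from $P$ to at most one further node. It can be drawn in its disk without crossings.

Suppose $I$ avoids $P$. By \eqref{reduced}, $z$ is a node of the cell and has a neighbour in $I$. So $I$ meets $Q$, and the other two nodes lie on $Q$. The connected graph $K$ avoids all three nodes and is not contained in $I$, so it avoids the cell. Thus the cell contains no edge of $J_0$, and we draw only its subpath of $Q$.

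In the resulting drawing, $K$ lies on the side of $Q$ that contains $P$. Every component of $K-V(P)$ has a neighbour on $Q$. Otherwise it would be a component of $J-V(P)$ avoiding $P_q$, and would have at most one neighbour, contrary to \eqref{reduced}. So $J_0$ is drawn between $P$ and $Q$.
\end{proof}

\subsection{A single vortex}

Fix one vortex of a near-embedding with an $s$-frame, and drop the index $i$ from $H_i$, $\Delta_i$, $O_i$, and $y_{i,j}$. Call $H$ \emph{$m$-crossing} if, for every $p\ge0$ with $p+4m\le2s$, it has $2m$ disjoint connected subgraphs such that the $j$-th contains $y_{p+j}$ and $y_{p+2m+j}$. For $m\ge2$ we also require these subgraphs to be pairwise adjacent.

\begin{lemma}\label{vortex}
Suppose that the vortex has depth at most $d$, that $1\le m\le s/24$, and that $H$ is not $m$-crossing. Then there are sets $A\subseteq B\subseteq V(H)$ with $V(O)\subseteq B$ and $|A|\le5s^5(s+d)$ such that
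\begin{itemize}
\item every component of $H-B$ has at most $16m$ neighbours outside $A$, and
\item $\torso(H,B)-A$ has a near-embedding in $\Delta$, with $O-A$ in its original position, that has at most one vortex, of width at most $16m$. If $m=1$, it has no vortex.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta^0$ be the vortex disk. For $j=1,\dots,s$, choose an embedded cycle $C_j$ disjoint from $\Delta^{j-1}$ that bounds a minimal disk $\Delta^j\supseteq\Delta^{j-1}$ inside the disk of the $j$-th innermost guard. Let $H^j$ be the union of the vortex and the part of $H$ drawn in $\Delta^j$. These cycles have two properties.
\begin{itemize}
\item[(T1)] Every $C_j$-path in $H^j$ meets $\Delta^{j-1}$. For $j\ge2$, it meets $C_{j-1}$.
\item[(T2)] From every vertex of $C_s$ there is a curve running inwards to $\Delta^0$ that meets the embedded graph only in one vertex of each $C_j$ and possibly in one attachment at its end.
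\end{itemize}
Property (T1) is minimality. For (T2), delete the vertices in $\Delta^{j-1}$ from the graph drawn in $\Delta^j$. By (T1), all of $C_j$ lies on the face containing $\Delta^{j-1}$. From a vertex of $C_j$, travel through this face towards $\Delta^{j-1}$, and on approaching a deleted edge follow it to an end in $\Delta^{j-1}$. Concatenating such curves gives (T2).

Suppose a set $A$ of fewer than $s$ vertices separates $C_1$ from $O$. Let $B$ consist of $A$ and all vertices that can reach $O$ in $H-A$. Then $B\setminus A$ avoids the vortex, and we are done. So assume there are $s$ disjoint $C_1$--$O$ paths, which we call \emph{links}. Every link meets all guards and all $C_j$. Therefore:
\begin{itemize}
\item[(L)] If $|Y|<s$, then all links, rays, guards, and cycles $C_j$ that avoid $Y$ lie in one component of $H-Y$.
\end{itemize}

\noindent\emph{Case 1: $m=1$.}
Some four consecutive terminals admit no cross. Apply Proposition~\ref{twopaths} to them. If the interior $I$ of a cell meets $C_j$, then two nodes of the cell lie on $C_j$. Otherwise $C_j$ lies in the cell, so a link avoiding its nodes lies in $I$. One of our four terminals has a ray avoiding these nodes, so by (L) this terminal lies in $I$, which is impossible. In particular, no interior meets both $C_1$ and $C_2$.

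Let $A=\emptyset$, and obtain $B$ from $V(H)$ by removing the vertices of $H^2-V(C_2)$ that are not nodes. Each component of $H-B$ lies in the interior $I$ of a cell. If $I$ avoids $C_2$, the neighbours of the component are nodes of that cell. If $I$ meets $C_2$, then by (T1) the component has at most one neighbour on $C_2$, and its only other possible neighbour is the third node. So the part of $T=\torso(H^2,B\cap V(H^2))$ coming from one cell consists either of edges between its nodes, or of subpaths of $C_2$ and edges to one further node. Hence $T$ is planar.

No component of $H-B$ has two neighbours on $C_2$. Such a component would meet $C_1$, so its cell would have at most one vertex on $C_2$. Thus $C_2$ is induced in $T$. By (T1), at most one component of $T-V(C_2)$ has more than one neighbour on $C_2$. So $T$ can be drawn in $\Delta^2$ with boundary $C_2$, as required.

\medskip\noindent\emph{Case 2: $m\ge2$.}
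Put $q=8m\le s/3$. Fix a curve $\gamma_0$ as in (T2), and obtain $H'$ from $H^s$ by deleting the vertices on $\gamma_0$. Each $C_j$ becomes a path $P_j$, which we orient clockwise and call a rail. Let $v_1,\dots,v_p$ be the vertices of $P_s$ in order. An \emph{$x$-prefix} is a subset of $V(H')$ that meets each rail in a possibly empty initial subpath and meets $P_s$ in $\{v_1,\dots,v_x\}$. Neighbourhoods of prefixes are taken in $H'$.

\smallskip\noindent\emph{Claim 1. There are sets $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_p=V(H')$ such that $S_x$ is an $x$-prefix and $|N(S_x)|\le s+d+1$.}

\smallskip
For $0<x<p$, take a curve $\gamma$ as in (T2) from $v_{x+1}$. If it meets $\gamma_0$, stop it at the first common point and return along $\gamma_0$. Otherwise join the inner ends of $\gamma$ and $\gamma_0$ across $\Delta^0$. The resulting arc splits $\Delta^s$ into two regions. The region $R$ containing $v_1,\dots,v_x$ meets every rail in an initial subpath.

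In the first situation, the vortex disk lies on one side of the arc. We take the vertices in $R$, together with the vortex vertices in $H'$ if that side is $R$. In the second, a set $Y$ of at most $d$ vertices separates, within the vortex, the attachments in $R$ from the others. We take the vertices in $R$ outside $Y$, together with all vertices reachable from them in the vortex minus $Y$. Either way we get an $x$-prefix with at most $s+d+1$ neighbours.

Now let $S_x$ be an $x$-prefix with $|N(S_x)|$ minimum and, subject to this, $|S_x|$ minimum. For $x<x'$, the set $S_x\cap S_{x'}$ is an $x$-prefix and $S_x\cup S_{x'}$ is an $x'$-prefix. Since $S\mapsto|N(S)|$ is submodular, $|N(S_x\cap S_{x'})|\le|N(S_x)|$, and so $S_x\subseteq S_{x'}$. This proves Claim 1.

\smallskip
A \emph{slab} is a graph $J(x,x')=H'[S_{x'}\setminus S_x]$ with $x\le x'$. It is \emph{full} if it contains a $P_1$--$P_s$ path. A full slab contains, for every $j<s$, a \emph{rung}: a $P_j$--$P_{j+1}$ path with no inner vertex on a rail. If $J$ is full, then $J\cap H^{q+1}$, with its subpaths of $P_1,\dots,P_{q+1}$, is a $q$-strip by (T1). Call $J$ \emph{rich} if it is full and this strip has a twist. Put $x_0=0$ and, as long as possible, let $x_i>x_{i-1}$ be least such that $J(x_{i-1},x_i)$ is rich. Let $x_\nu$ be the last index obtained.

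\smallskip\noindent\emph{Claim 2. We have $\nu<s^5$.}

\smallskip
Suppose not. We move $q$ tokens from left to right along distinct rails, so that they trace disjoint paths. The \emph{rank} of a token is its position among the tokens, counted from $P_1$. In a rich slab, one token may use a rung to move to an adjacent free rail. So $qs$ slabs suffice to move the tokens to any prescribed $q$ rails without changing their ranks.

A \emph{round} consists of $qs+1$ consecutive rich slabs. For each $j\in\{2,\dots,q\}$, fix $j$ paths of a twist in the last slab of the round, including the path with the highest left end and the path with the highest right end. We may bring the lowest $j$ tokens to the left ends of these paths, bring the others to rails above $P_{q+1}$, and then follow the paths. So each round lets us apply to the ranks either the identity or, for any $j\ge2$ of our choice, a permutation $\sigma_j$ such that
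\[
\sigma_j \text{ fixes all ranks above } j,\qquad \sigma_j(j)<j,\qquad \sigma_j^{-1}(j)<j .
\]
These permutations depend on the round, but they are known in advance.

For $i\le j$, we can move the token of rank $i$ to rank $j$ in $2q$ rounds while fixing all ranks above $j$. In each of the first $q$ rounds, apply the permutation indexed by the current rank of the token, until that rank is $1$. Plan the other $q$ rounds backwards. If the token must have rank $j'>1$ after a round, use $\sigma_{j'}$ in that round. The rank required before the round is then $\sigma_{j'}^{-1}(j')<j'$. After at most $q$ such steps the required rank is $1$, and we use the identity in the remaining rounds.

For each pair of tokens in turn, move one to rank $q$ and then the other to rank $q-1$. In one more round, put them on adjacent rails and join their paths by a rung. Finally, move all tokens to the lowest $q$ rails and then to the highest $q$ rails. This takes at most $3q^3$ rounds, hence fewer than $s^5$ slabs. We obtain a model of $K_q$ in $H$ in which every branch set meets at least $q$ of the cycles $C_j$.

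Let $Z$ consist of $4m$ consecutive terminals. A set of fewer than $4m$ vertices misses a ray starting in $Z$ and, for each branch set, a cycle $C_j$ meeting that branch set. By (L), Proposition~\ref{rooted} applies, so $K_{4m}$ is a $Z$-minor of $H$. Merging its branch sets in pairs shows that $H$ is $m$-crossing, a contradiction. This proves Claim 2.

\smallskip
Let $A$ consist of the vertices on $\gamma_0$ and the sets $N(S_{x_i-1})\cup N(S_{x_i})\cup\{v_{x_i}\}$ for $1\le i\le\nu$. Then $|A|\le5s^5(s+d)$. The vertices of $H'$ are partitioned by the slabs
\[
J^i=J(x_{i-1},x_i-1)\ \text{ and }\ J(x_i-1,x_i)\quad(1\le i\le\nu),\qquad J^{\nu+1}=J(x_\nu,p),
\]
and no edge of $H'-A$ joins two of them. No $J^i$ is rich. Let $R$ be the set of vertices that can reach $O$ in $H-A$. The slabs $J(x_i-1,x_i)$ avoid $R$, since their only vertex on $C_s$ is in $A$. If $J^i$ is not full, then none of its vortex vertices is in $R$. If $J^i$ is full, Lemma~\ref{strip} applies to $J^i\cap H^{q+1}$ and gives a set $B^i$. Let
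\[
B=A\cup\Big(R\setminus\bigcup_{J^i\text{ full}}\big(V(J^i\cap H^{q+1})\setminus B^i\big)\Big).
\]
A component of $H-B$ either has all its neighbours in $A$, or lies in a component of some $(J^i\cap H^{q+1})-B^i$. So it has at most $2q$ neighbours outside $A$. Moreover, $\torso(H,B)-A$ is a subgraph of the union of
\begin{enumerate}
\item the part of $H$ drawn on or outside $C_{q+1}$,
\item the subgraphs of $J^i\cap H^{q+1}$ induced by $R$, for the $J^i$ that are not full, and
\item the graphs $\torso(J^i\cap H^{q+1},B^i)$, for the full $J^i$.
\end{enumerate}
The graphs in items 2 and 3 are disjoint, and they meet $C_{q+1}$ within disjoint subpaths. Those in item 2 are already drawn in $\Delta^{q+1}$, so each can be redrawn in a thin rectangle along its subpath. Next to them, along the inside of $C_{q+1}$, place the rectangles given by Lemma~\ref{strip}. The bottom sides of all rectangles border a common region, which we use for the new vortex disk. Concatenating the path decompositions of Lemma~\ref{strip} gives one vortex of width at most $2q=16m$.
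\end{proof}

\subsection{Several vortices}

Let $U_n$ be obtained from disjoint copies of the $(n\times n)$-grid and $K_{n,n}$ by adding a perfect matching between the last column of the grid and one side of $K_{n,n}$. This graph is triangle-free and has $n^2+2n$ vertices.

\begin{observation}\label{universal}
The graph $U_n$ has $K_n$ as a minor. If $\Sigma\in\sobs(\Sb)$ and $n\ge(4g+14)k$, then it has $\Dy_k^\Sigma$ as a minor.
\end{observation}

\begin{proof}
Contract the added matching and a perfect matching of $K_{n,n}$. This gives a grid with a clique on one side, which we view as the top. By minimality, $\Sigma$ has Euler genus at most $g+2$, so $\Dy_k^\Sigma$ has at most $4k(g+3)$ radial paths. Cut its cylinder open and place it along the top of the grid, with the first cycle uppermost. Using $k$ further columns on each side, lead the ends of the cut cycles to the top along nested paths. The clique supplies all missing edges.
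\end{proof}

\begin{lemma}\label{squares}
Let $n$ be a power of two, and let $G'$ have a near-embedding with $b$ vortices and an $s$-frame, where $s\ge2nb$. For each $i$, suppose that $m_i=0$, or that $m_i\le n$ is a power of two and $H_i$ is $m_i$-crossing. If $\sum_im_i^2\ge n^2$, then $U_n$ is a minor of $G'$.
\end{lemma}

\begin{proof}
Consider $s$ disjoint \emph{wires} running along the rows of the comb, and let $m=m_i>0$. We claim that, within block $i$, we can reverse any $2m$ consecutive wires $p+1,\dots,p+2m$, make them pairwise adjacent, and return all other wires to their rows.

Put $e=2p+4m$. Each wire $j\le p+2m$ turns up column $j$ into spoke $j$. Row $j$ is later resumed from spoke $e+1-j$ and the column below it. A wire $j\le p$ gets from the first of these spokes to the second along ring $j$, using the arc that avoids spoke $p+1$. The wires $p+1,\dots,p+2m$ continue to the terminals and pass through the subgraphs given by the definition of $m$-crossing. This reverses their order. They are pairwise adjacent by definition if $m\ge2$, and because they arrive on consecutive rows if $m=1$. This proves the claim.

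An \emph{$m$-swap} exchanges two neighbouring groups of $m$ wires, possibly reordering each group, and makes every wire of one group adjacent to every wire of the other. So block $i$ performs one $m_i$-swap, at any position we choose. Four $m$-swaps perform a $2m$-swap, by exchanging the halves of the groups one pair at a time. Repeatedly combine four swaps of equal size less than $n$. Since $3(1+4+\dots+n^2/4)<n^2$, we eventually obtain an $n$-swap. It is a sequence of at most $b$ swaps, each assigned to its own block.

The blocks need not occur in the order of this sequence. So let a bundle of $2n$ wires run from left to right on the first $2n$ rows, make a U-turn in block $b+1$, return on the next $2n$ rows, make a U-turn in block $0$, and so on. Perform the $j$-th swap on the rows of the $j$-th pass. The $2n$ wires form a model of $K_{n,n}$. The first $n$ of them can start next to the $(n\times n)$-grid in the upper left corner of block $0$. This gives $U_n$.
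\end{proof}

\section{Bidimensionality and narrow vortices}\label{sec:bdim}

We use the following known fact; see \cite{DHT} or \cite[Proposition 3.3]{TW}.

\begin{proposition}\label{diskwall}
There is a constant $c$ such that every graph of treewidth more than $cr(\gamma+1)$ embedded in a surface of Euler genus $\gamma$ contains an $r$-wall drawn in a closed disk bounded by its perimeter.
\end{proposition}

\begin{lemma}\label{bdim}
Let $G$ have a near-embedding in a surface of Euler genus $\gamma$, with vortices of widths $w_1,\dots,w_b\ge1$. Let $X$ be the set of all vortex vertices. Then every $X$-minor of $G$ has treewidth $\Oc\big((\gamma+1)(\sum_iw_i^2)^{1/2}\big)$. In particular, the same bound holds for $\bdim(G,X)$.
\end{lemma}

\begin{proof}
Split each branch set of an $X$-minor into connected parts that contain exactly one vertex of $X$. A part with more than one vertex is connected in $G_0$, and can be contracted in the surface onto its vertex of $X$. So we may assume $V(G)=X$, and we must bound $\tw(G)$.

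We extend $G_0$ to an embedded graph $\Gamma$. Assign each edge of $G_i$ to a bag containing its ends, and each attachment to a bag as in the definition of width. In the $i$-th vortex disk, draw a grid with $w_i$ rows and with one column for each bag, each edge, and each attachment of $G_i$. Order the columns according to their bags, keeping the attachments in order. Join each attachment to the top of its column. Join a new vertex $c_i$ to the bottoms of all columns.

Give each vertex $x$ of $G_i$ a row so that vertices sharing a bag get different rows. This is possible because interval graphs are perfect. Let $R_x$ be the part of the row of $x$ in the columns belonging to bags that contain $x$. If $x$ is an attachment, add $x$ and its column to $R_x$. For each edge of $G_i$, add its column to $R_x$ for one of its ends $x$. The sets $R_x$ are connected, adjacent vertices have intersecting or adjacent sets, and no vertex of $\Gamma$ lies in three sets. Replacing each vertex in a tree decomposition of $\Gamma$ by the vertices $x$ whose sets contain it gives $\tw(G)+1\le2(\tw(\Gamma)+1)$.

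Every vertex of $\Gamma$ is within distance $w_i+1$ of some $c_i$. Suppose $\Gamma$ has an $r$-wall as in Proposition~\ref{diskwall}, with $r\ge100\max_iw_i$. Consider the $\Omega(r^2)$ branch vertices of its central subwall of order $\lfloor r/2\rfloor$. Each edge in the disk lies in one brick. So a path of length at most $2w_i+2$ from one of these vertices stays in the disk and within $\Oc(w_i)$ bricks of its start. Hence only $\Oc(w_i^2)$ of them are within distance $w_i+1$ of $c_i$. Thus $r^2=\Oc(\sum_iw_i^2)$, and Proposition~\ref{diskwall} completes the proof.
\end{proof}

\section{The lower bounds}\label{sec:lower}

\subsection{Modulators of Dyck-grids}

\begin{lemma}\label{lower}
Let $\Gc$ be a minor-closed class that contains neither $\Dy^\Sigma_{k_0}$ nor $K_{\eta+1}$. Put $p=a+(r+1)^2+\eta$. If $G$ is $(a,r)$-decomposable over $\Gc$ and has $\Dy^\Sigma_k$ as a minor, then $k<6p+(p+1)k_0$.
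\end{lemma}

\begin{proof}
Decomposability passes to minors: replace each bag, each set $A$, and each set $X$ by the branch sets meeting it. So assume that $G=\Dy_k^\Sigma$, and suppose $k\ge6p+(p+1)k_0$.

The unions of one cycle and one radial path are connected and pairwise intersecting. By the Helly property of subtrees, some bag $\beta(t)$ meets them all. Let $A$ and $X$ be the sets of the torso $G_t$. Put $q=r+1$ and $\mu=a+q+1$. A clique of $G_t$ has fewer than $q^2$ vertices in $X$, and hence at most $p$ vertices. So every component of $G-\beta(t)$ has at most $p$ neighbours. A component meeting $p+1$ cycles and $p+1$ radial paths would contain one of each entirely. Therefore
\begin{equation}\label{meets}
\text{every connected set meeting $p+1$ cycles and $p+1$ radial paths meets $\beta(t)$.}
\end{equation}

\noindent\emph{Claim. No grid subgraph of $G$ has $q^2$ columns that avoid $A$ and contain a vertex of $X$ outside the first $\mu$ and the last $\mu$ rows.}

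\smallskip
Suppose otherwise. Split these columns into $q$ groups of $q$ consecutive ones. In each of the two margins choose $q+1$ rows avoiding $A$, numbered $0,\dots,q$ from the inside. Join consecutive columns of each group along row $0$ of the top margin. Join the $j$-th last column of group $i$ to the $j$-th column of group $i+1$ along row $j$, using the top margin for odd $i$ and the bottom margin for even $i$. From each column keep only the shortest subpath containing its vertex of $X$ and the ends of its joining paths.

This gives a model of the $(q\times q)$-grid that avoids $A$ and whose branch sets all meet $X\subseteq\beta(t)$. By Observation~\ref{torso}(b), $\bdim(G_t-A,X)\ge q$, a contradiction. This proves the claim.

\smallskip
Split each sector into four \emph{quarters} of $k$ radial paths. A \emph{bundle} is a quarter of the sector without extra edges, or two quarters joined by extra edges. A bundle spans a grid with $k$ columns and with $k$ or $2k$ rows. The \emph{core} of a column is obtained by removing its first and last $\mu$ vertices. By the claim, in each bundle at most $a+q^2$ cores meet $A\cup X$.

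Similarly, at most $a+2q^2$ cycles meet $A\cup X$. Otherwise, pick a vertex of $X$ on each of $2q^2$ cycles that avoid $A$. Some quarter contains at most half of these vertices. Cutting the cylinder through the middle of that quarter gives a grid, with the cut cycles as columns, that contradicts the claim.

Since $2\mu+a+2q^2\le6p$, we can select $k'=(p+1)k_0$ cycles that avoid $A\cup X$ and are not among the first or last $\mu$. We can also select $k'$ cores avoiding $A\cup X$ in each bundle. Their union contains a subdivision of $\Dy^\Sigma_{k'}$. Contracting its $(p+1)\times(p+1)$ blocks gives a model of $\Dy^\Sigma_{k_0}$ avoiding $A\cup X$. By \eqref{meets}, all its branch sets meet $\beta(t)$. So $\Dy^\Sigma_{k_0}$ is a minor of $G_t-A-X\in\Gc$, a contradiction.
\end{proof}

For $\Sigma\in\sobs(\Sb)$, the large Dyck-grids for $\Sigma$ are not in $\Ec_\Sb$ \cite[Theorem 1.4]{TW}. From now on, $k_0$ and $\eta$ are constants, depending only on $\Sb$, such that Lemma~\ref{lower} applies to $\Gc=\Ec_\Sb$ and every $\Sigma\in\sobs(\Sb)$.

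\subsection{Graphs that need linear bidimensionality}

Let $V_{w,N}$ be the grid with $N$ rows and $wN$ columns in which the top row is split into $N$ \emph{intervals} of $w$ vertices and each interval is made a clique. It has a near-embedding in the sphere with one vortex of width $w$, whose vertex set $X_0$ is the top row. By Lemma~\ref{bdim}, its $X_0$-minors have treewidth $\Oc(w)$.

\begin{lemma}\label{exfree}
The largest clique minor of $V_{w,N}$ has order $\Oc(w)$, and $\bg_\Sb(V_{w,N})=\Oc_\Sb(w)$.
\end{lemma}

\begin{proof}
At most four branch sets of a clique model avoid $X_0$, which gives the first statement.

Suppose $\Dy^\Sigma_{k_0m}$ is a minor of $V_{w,N}$, where $\Sigma\in\sobs(\Sb)$. Its $m\times m$ blocks correspond to the vertices of the non-planar graph $D=\Dy^\Sigma_{k_0}$. With each vertex of $D$ we associate two families of $m$ disjoint paths: the rows and the columns of its block. With each edge of $D$ we associate the family of $m$ disjoint straight paths running across its two blocks. Choose one path from each family, independently and uniformly at random.

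Represent each vertex of $D$ by the intersection of its chosen row and column. Represent each edge $uv$ by a route inside the paths chosen for $u$, $uv$, and $v$. Non-adjacent edges use disjoint sets of blocks. Lift all paths to connected subgraphs of $V_{w,N}$ through the minor model. Draw $V_{w,N}$ in the plane so that only edges of the same interval cross. By the Hanani--Tutte theorem \cite{Tutte}, the routes of some two non-adjacent edges of $D$ cross. So two chosen paths, from families in disjoint sets of blocks, have lifts that meet the same interval.

The number of families depends only on $\Sb$. Hence this event has probability $\Omega_\Sb(1)$ for some fixed pair of such families. Their lifts give an $X_0$-minor with at most $2m$ vertices and $\Omega_\Sb(m^2)$ edges. As its treewidth is $\Oc(w)$, it has $\Oc(wm)$ edges. So $m=\Oc_\Sb(w)$.
\end{proof}

\begin{lemma}\label{exneed}
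\begin{enumerate}
\item[(a)] In every tree decomposition of $V_{w,N}$ of adhesion at most $p<N$, some torso contains $N$ disjoint copies of $K_w$.
\item[(b)] If $w\ge2(r+1)+\eta$ and $N$ is large enough in terms of $a$ and $w$, then $V_{w,N}$ is not $(a,r)$-decomposable over $\Ec_\Sb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a bag $\beta(t)$ meeting every union of a row and a column. A component of $V_{w,N}-\beta(t)$ meeting $p+1$ rows would contain a row, and then also a column. So each column meets $\beta(t)$ within its first $p+1$ vertices. Call its topmost vertex in $\beta(t)$ its \emph{head}. The heads of the $w$ columns of an interval form a clique in $G_t$.

(b) Suppose there is such a decomposition, and put $q=r+1$. As in Lemma~\ref{lower}, its adhesion is at most $p=a+q^2+\eta$. Take $t$ as in (a), with sets $A$ and $X$. Choose $q$ intervals whose columns avoid $A$, and $q$ rows below row $p+1$ that avoid $A$. In each chosen interval at most $\eta$ heads lie outside $X$, so we can select $2q$ columns with heads in $X$.

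Join the last $q$ selected columns of each chosen interval to the first $q$ of the next one by nested paths along the chosen rows, truncating the columns there. Within each interval, merge the $j$-th and the $(q+j)$-th selected columns through the clique. We get a chain of $q$ copies of $K_q$, consecutive ones joined by perfect matchings, and this contains the $(q\times q)$-grid. The model avoids $A$ and all its branch sets meet $X$. By Observation~\ref{torso}(b), $\bdim(G_t-A,X)>r$, a contradiction.
\end{proof}

\section{Putting everything together}\label{sec:together}

Both upper bounds follow from one statement about $U_n$.

\begin{theorem}\label{general}
Let $n\ge2$ be a power of two and let $G$ be $U_n$-minor-free. Then $G$ has a tree decomposition of adhesion $\poly(n)$ in which each torso, after deleting $\poly(n)$ vertices, has a near-embedding in a surface $\Sigma$ such that
\begin{itemize}
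\item the vortex widths satisfy $\sum_iw_i^2\le2^{10}n^2$, and
\item $\Sigma$ is the sphere, or every graph on at most $n^2+2n$ vertices that embeds in $\Sigma$ is a minor of $G$.
\end{itemize}
\end{theorem}

\begin{proof}
Call a graph \emph{good} if it has such a near-embedding. Subgraphs of good graphs are good. Put $t=n^2+2n$ and $s=24nt^2$, and note that $G$ is $K_t$-minor-free. Take $d$ from Proposition~\ref{lst}, and put $y=5s^5(s+d)+16n$. Let $\theta=\poly(n)$ be large enough for Lemma~\ref{pocket} and larger than $d+(t^2+2)y$.

\smallskip\noindent\emph{Claim. For every subgraph $F$ of $G$ and every $Z\subseteq V(F)$ of size $3\theta$, there are sets $A^*\subseteq B\subseteq V(F)$ with $|A^*|<\theta$ such that $\torso(F,B)-A^*$ is good, and every component of $F-B$ has fewer than $\theta$ neighbours and is not heavy.}

\smallskip
If $Z$ is not $\theta$-linked in $F$, let $A^*=B$ be a set witnessing this. Otherwise apply Lemma~\ref{pocket} to $F$, obtaining $A$, $B_0$, and $G'$. By Observation~\ref{torso}(c), $G'$ is $U_n$-minor-free. Let $m_i=0$ if $H_i$ is not $1$-crossing. Otherwise let $m_i\le n$ be the largest power of two such that $H_i$ is $m_i$-crossing. By Lemma~\ref{squares}, $\sum_im_i^2<n^2$. In particular $2m_i\le n$.

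Apply Lemma~\ref{vortex} to each $H_i$ with $m=\max\{1,2m_i\}$, obtaining $A_i\subseteq B_i$. Put
\[
A^*=A\cup\bigcup_iA_i,\qquad B=A\cup\Big(B_0\setminus\bigcup_i\big(V(H_i)\setminus B_i\big)\Big).
\]
By Observation~\ref{torso}(a), a near-embedding of $\torso(F,B)-A^*$ is obtained by inserting the new drawings into the disks $\Delta_i$. The $i$-th vortex disappears if $m_i=0$, and otherwise has width at most $32m_i$. So this graph is good.

A component of $F-B$ either is a component of $F-A-B_0$, or meets $B_0$ in a component of some $H_i-B_i$. In both cases it has at most $y$ neighbours outside $A$, and by (d$'$) it is not heavy. This proves the claim.

\smallskip
The rest is the usual local-to-global argument \cite{RS16,KTW}. We show by induction on $|V(F)|$ that, for $|Z|\le3\theta$, the graph $F$ has a tree decomposition of adhesion less than $3\theta$ whose root bag contains $Z$, and in which every torso becomes good after deleting at most $4\theta$ vertices. At the root, the deleted vertices are to include $Z$.

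If $|V(F)|\le3\theta$, use a single bag. Otherwise enlarge $Z$ to size $3\theta$, apply the claim, and take $B\cup Z$ as the root bag. For each component $C$ of $F-B$, the set $Z_C=N(C)\cup(Z\cap V(C))$ has fewer than $3\theta$ vertices. So $F[V(C)\cup N(C)]$ misses a vertex of $Z$. Apply induction to this graph and $Z_C$, and attach the resulting root to ours. The new adhesion set is $Z_C$, which is deleted in the torso of the child. Our root torso minus $Z\cup A^*$ is a subgraph of $\torso(F,B)-A^*$, so it is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $n$ be the least power of two with $n\ge(4g+14)k$. By Observation~\ref{universal}, $G$ is $U_n$-minor-free. Apply Theorem~\ref{general}, and let $\Sigma$ be the surface of a torso. If $\Sigma\notin\Sb$, then $\Sigma$ contains some $\Sigma'\in\sobs(\Sb)$. The graph $\Dy_k^{\Sigma'}$ embeds in $\Sigma$ and has at most $n^2+2n$ vertices, so it would be a minor of $G$. Thus $\Sigma\in\Sb$. Let $X$ be the set of vortex vertices. By Lemma~\ref{bdim}, its bidimensionality is $\Oc((g+1)n)=\Oc((g+1)^2k)$.

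(ii) This is Lemma~\ref{lower}.

(iii) By Lemma~\ref{exfree}, there is $w=\Omega_\Sb(k)$ with $\bg_\Sb(V_{w,N})<k$ for all $N$. By Lemma~\ref{exneed}(b), for any $a$, these graphs force $r>(w-\eta)/2-1$. For the second statement, let $\Sigma\in\sobs(\Sb)$. Deleting the first cycle of $\Dy_k^\Sigma$ leaves a planar graph. This cycle has at most $4k(g+3)$ vertices, so its bidimensionality is at most $2\sqrt{k(g+3)}$. This also gives the last assertion of Corollary~\ref{cor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gmst}]
Apply Theorem~\ref{general} with the least power of two $n\ge t$, using Observation~\ref{universal}.

For the last statement, Lemma~\ref{exfree} gives $w=\Omega(t)$ such that every $V_{w,N}$ is $K_t$-minor-free. For large $N$, Lemma~\ref{exneed}(a) gives a torso with $N$ disjoint copies of $K_w$. Since the genus and the number of deleted vertices are bounded, one of these copies avoids the deleted vertices and meets the embedded part in a planar graph. If all vortices have width at most $w'$, this copy has at most $3w+w'w$ edges. Hence $w'\ge(w-7)/2$.
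\end{proof}

\section{Discussion}

\paragraph{Other target classes.}
Let $\Gc$ be any proper minor-closed class containing all planar graphs. Let $\Sb$ be the set of surfaces all of whose graphs lie in $\Gc$, so that $\Ec_\Sb\subseteq\Gc$. For each $\Sigma\in\sobs(\Sb)$, the class $\Gc$ misses a graph embeddable in $\Sigma$, and hence some $\Dy^\Sigma_{k_0}$ \cite[Proposition 1.3]{TW}. By Lemma~\ref{lower}, parts (i) and (ii) of Theorem~\ref{main} hold with $\Gc$ in place of $\Ec_\Sb$, the constant in (ii) now depending on $\Gc$. So every such target class gives a parameter polynomially equivalent to some $\Stw$.

\paragraph{Parametric dependencies.}
Two quantitative questions remain open. First, we do not know the right dependence on $g$ in Theorem~\ref{main}(i). Second, the polynomial in Corollary~\ref{cor} is dominated by the number of apices, and we have not determined its optimal degree. Lemmas~\ref{exfree} and~\ref{exneed} show that the degree is at least one. Is $\Stw(G)=\Oc_\Sb(\bg_\Sb(G)+1)$? By Theorem~\ref{main}, the only obstacle is a set of polynomially many vertices in each torso.

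\end{document}
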